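\documentclass{scrartcl}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\tu}{\tilde u}
\newcommand{\tom}{\tilde\omega}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\esssup}{ess\,sup}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
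\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{On the complete far-field expansion of time-periodic solutions to the Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Time-periodic Navier--Stokes flow in $\R^3$ with a non-zero drift and a compactly supported force is considered. For every weak solution that obeys the local energy inequality near spatial infinity, asymptotic expansions of arbitrary order are established inside and outside the wake. No Serrin-type condition is imposed, and such solutions exist for forces of any size. The first nonlinear correction is computed explicitly, and optimal decay rates are obtained for the remainders of the Oseen approximation and for the oscillating part of the vorticity.
\end{abstract}

\section{Introduction}

This article is concerned with the far field of solutions to the system
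\begin{equation}\label{NS}
\left\{\begin{aligned}
\partial_tu-\Delta u-\lambda\partial_1u+u\cdot\nabla u+\nabla p&=f&&\text{in }\T\times\R^3,\\
\Div u&=0&&\text{in }\T\times\R^3,\\
\lim_{|x|\to\infty}u(t,x)&=0&&\text{for }t\in\T.
\end{aligned}\right.
\end{equation}
The unknowns are the velocity $u$ and the pressure $p$ of a viscous incompressible fluid, and the force $f$ has compact support. Time ranges over $\T=\R/\mathcal T\Z$, so all fields have period $\mathcal T>0$. We assume $\lambda\neq0$, in which case the flow has a wake.

Let $\PP u$ be the time mean of $u$, let $\PP_\perp u=u-\PP u$, and let $\Gamma_0$ and $\Gamma_\perp$ be the corresponding parts of the time-periodic Oseen fundamental solution. With $F=\int_{\R^3}\PP f\dd x$ and $F_\perp(t)=\int_{\R^3}\PP_\perp f(t,x)\dd x$, define $\RR_0$ and $\RR_\perp$ by
\begin{equation}\label{remainders}
\PP u(x)=\Gamma_0(x)F+\RR_0(x),\qquad
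\PP_\perp u(\cdot,x)=\Gamma_\perp(\cdot,x)*_\T F_\perp+\RR_\perp(\cdot,x).
\end{equation}
\textsc{Galdi} and \textsc{Kyed} \cite{GK} identified $\Gamma_0F$ as the leading term of every weak solution with
\begin{equation}\label{serrin}
\PP_\perp u\in L^q(\T\times\R^3)\quad\text{for some }q\in(5,\infty).
\end{equation}
Under the same condition, \textsc{Eiter} \cite[Theorem 4.3]{E21} estimated both remainders and their gradients. With $s(x)=|x|+x_1$, his bounds include
\begin{gather*}
|\RR_0|\le C\big[|x|(1+s(\lambda x))\big]^{-3/2}\log|x|,\\
|\RR_\perp|\le C|x|^{-4},\qquad|\nabla\RR_\perp|\le C|x|^{-9/2}(1+s(\lambda x))^{-1/2}.
\end{gather*}
\textsc{Eiter} and \textsc{Galdi} \cite{EG} then proved exponential decay of the vorticity outside the wake, with $|\curl\PP_\perp u|\le C|x|^{-9/2}\e^{-cs(\lambda x)}$. Other Serrin-type conditions were admitted in \cite{E23}, and \textsc{Eiter} and \textsc{Silvestre} \cite{ES} extended \eqref{remainders} to exterior domains. All these conditions make the solution regular everywhere. For general large forces, no solution satisfying one of them is known to exist.

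More is known for steady flow. \textsc{Childress} \cite{Ch} computed several terms, including logarithmic ones, by formal matched asymptotics. \textsc{Babenko} and \textsc{Vasil'ev} \cite{BV} determined the terms up to order $|x|^{-3/2}$ rigorously, and \textsc{Sazonov} \cite{Sa} studied the construction of higher terms.

We improve the time-periodic results in three respects. Firstly, we replace \eqref{serrin} by the local energy inequality outside some ball. Singularities in a bounded region are allowed, and solutions in this class exist for every compactly supported $f\in L^2$ (Theorem \ref{thm:exist}). Secondly, we expand the velocity, the vorticity and all their spatial derivatives to \emph{arbitrary order} in half-integer powers and logarithms (Theorem \ref{thm:main}). For the velocity there is an inner expansion in the wake and an outer one. Their regions of validity overlap, so together they describe $u$ up to $O(|x|^{-N})$ for every $N$, uniformly in all directions. Thirdly, we determine the size of the remainders in \eqref{remainders} (Theorem \ref{thm:sharp}). The logarithm in $\RR_0$ comes from one explicit term, which is quadratic in $F$, and we prove
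\[
|\nabla\RR_\perp|\le C|x|^{-5},\qquad|\curl\PP_\perp u|\le C|x|^{-5}\e^{-cs(\lambda x)}.
\]
The exponent $5$ is optimal in both estimates. Our result also corrects the logarithmic factor in the estimate of $\nabla\RR_0$ from \cite{E21}; see Remark \ref{rem:log}.

The expansions are obtained by an induction on the vorticity, each step of which gains the factor $|x|^{-1/2}$. We borrow the use of the downstream coordinate as a time variable from work on plane wakes such as that of \textsc{van Baalen} \cite{vB}, and the study of vorticity in self-similar variables from \textsc{Gallay} and \textsc{Wayne} \cite{GW}.

Section \ref{sec:not} fixes the notation. Section \ref{sec:fund} contains the estimates related to the fundamental solution, and Section \ref{sec:exp} shows that heat and Newton potentials preserve asymptotic expansions. The main theorems are stated and proved in Section \ref{sec:main}.

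\section{Notation}\label{sec:not}

The substitution $u(t,x)=\lambda U(\lambda^2t,\lambda x)$ turns \eqref{NS} into the same system with drift $1$ and period $\lambda^2\mathcal T$. \emph{We therefore assume $\lambda=1$ from now on.}

A prime denotes the last two components of a vector, so $x=(x_1,x')$, and $\Delta'=\partial_2^2+\partial_3^2$. Derivatives $\D^\alpha$ are always spatial. We set $B_R=\{|x|<R\}$, $B^R=\{|x|>R\}$, $\br\eta=1+|\eta|$ and $E(x)=1/(4\pi|x|)$. The torus carries its normalized measure, so that $\PP g=\int_\T g\dd t$. If $\PP g=0$, then $\partial_t^{-1}g$ is the time primitive of $g$ with mean zero. We abbreviate
\[
[g](x)=\esssup_{t\in\T}|g(t,x)|.
\]
Positive constants $C,c$ may depend on the functions and parameters under consideration, but not on $(t,x)$.

We use the weights
\[
r(x)=1+|x|,\qquad s(x)=|x|+x_1,\qquad\rho(x)=1+|x'|+x_1^++\sqrt{x_1^-},
\]
where $x_1^\pm=\max\{\pm x_1,0\}$. All three are subadditive. Using $s(x)(|x|-x_1)=|x'|^2$, one finds
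\[
|x|\le\rho^2,\qquad\rho\le Cr,\qquad c\rho^2\le r(1+s)\le C\rho^2,\qquad|\{\rho\le L\}|\le CL^4.
\]
Thus $\rho^2$ is equivalent to the usual wake weight, and powers of $\rho$ can be integrated like powers of the distance in $\R^4$. In particular, $\rho^{-a}\in L^1(\R^3)$ for $a>4$.

The \emph{wake variables} $\tau\ge1$, $\eta\in\R^2$ are defined by $x=(-\tau,\sqrt\tau\,\eta)$, and we write
\[
g^\sharp(\tau)(t,\eta)=g(t,-\tau,\sqrt\tau\,\eta).
\]
Then
\begin{gather}
(\nabla'g)^\sharp=\tau^{-1/2}\nabla_\eta g^\sharp,\qquad
(\partial_1g)^\sharp=-\partial_\tau g^\sharp+\frac1{2\tau}\,\eta\cdot\nabla_\eta g^\sharp,\label{chain}\\
|\eta|-2\le s^\sharp=\frac{|\eta|^2}{1+\sqrt{1+|\eta|^2/\tau}}\le\frac{|\eta|^2}2,\qquad\rho^\sharp\ge\sqrt\tau\br\eta.\label{ssharp}
\end{gather}
Finally, $G(\eta)=(4\pi)^{-1}\e^{-|\eta|^2/4}$.

\section{The time-periodic fundamental solution}\label{sec:fund}

The linearization of \eqref{NS} at $u=0$ has the fundamental solution $\Gamma=\Gamma_0+\Gamma_\perp$ of \cite{GK,EK}, where
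\begin{gather*}
\Gamma_0(x)=(I\Delta-\nabla^2)\varphi(s(x)),\qquad\varphi(s)=\frac1{4\pi}\int_0^{s/2}\frac{1-\e^{-\sigma}}\sigma\dd\sigma,\\
\Gamma_\perp=\mathscr F^{-1}_{\T\times\R^3}\bigg[\frac{1_{k\ne0}}{|\xi|^2+i(\frac{2\pi}{\mathcal T}k-\xi_1)}\Big(I-\frac{\xi\otimes\xi}{|\xi|^2}\Big)\bigg].
\end{gather*}
For matrices $g$ and $M$ we put $(\nabla\Gamma*g)_j=\partial_k\Gamma_{j\ell}*g_{\ell k}$ and $(\nabla\Gamma_0:M)_j=\partial_k\Gamma_{0,j\ell}M_{\ell k}$, with summation over repeated indices.

\begin{thm}\label{thm:kernel}
For $\alpha\in\N_0^3$, $q\in[1,\infty)$ and $|x|\ge1$ we have
\[
|\D^\alpha\Gamma_0(x)|\le C\rho^{-2-|\alpha|},\qquad\|\D^\alpha\Gamma_\perp(\cdot,x)\|_{L^q(\T)}\le Cr^{-3-|\alpha|}.
\]
For $|x|\le1$ and $|\alpha|\le1$ we have $|\D^\alpha\Gamma_0(x)|\le C|x|^{-1-|\alpha|}$. Moreover, $\nabla\Gamma_\perp\in L^1(\T\times\R^3)$, and $\Gamma_\perp\in L^q(\T\times\R^3)$ for $1<q<5/3$.
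\end{thm}

\begin{proof}
See \cite[Section VII.3]{Ga}, \cite[Theorem 1.1]{EK} and the summary in \cite[Section 3]{E21}.
\end{proof}

It follows that $\Gamma_0\in L^{2,\infty}\cap L^{5/2}$ and $\nabla\Gamma_0\in L^{7/5}$. Since $-\partial_1\Gamma_0=\Delta\Gamma_0+\nabla^2E$ for $x\ne0$, we also obtain
\begin{equation}\label{d1}
|\partial_1\D^\alpha\Gamma_0|\le Cr^{-1}\rho^{-2-|\alpha|}\qquad\text{for }|x|\ge1.
\end{equation}

The next lemma computes the momentum flux that will produce the logarithmic term. For $F\in\R^3$ define
\begin{equation}\label{M}
M=\frac1{64\pi}\begin{pmatrix}8F_1^2&4F_1F'^{\top}\\4F_1F'&|F'|^2I+2F'\otimes F'\end{pmatrix},\qquad\Lambda=\nabla\Gamma_0:M.
\end{equation}

\begin{lem}\label{lem:profile}
Let $\Psi(\eta)=\varphi(|\eta|^2/2)$ and $V=(V_1,V')=(GF_1,\,GF'-\nabla^2\Psi F')$. Then $\int_{\R^2}V\otimes V\dd\eta=M$ and, pointwise as $\tau\to\infty$,
\[
\tau(\Gamma_0F)^\sharp\to V,\qquad\tau^{3/2}\Lambda^\sharp\to\frac1{32\pi}(F'\cdot\nabla_\eta)(2V_1,V').
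\]
The second limit vanishes identically if and only if $F'=0$.
\end{lem}

\begin{proof}
We have $\Delta\Psi=G$. By \eqref{ssharp}, $\varphi(s^\sharp)$ is a smooth function of $(1/\tau,\eta)$ up to $1/\tau=0$, where it equals $\Psi$. Hence \eqref{chain} shows that $\tau\Gamma_0^\sharp$ converges, with its $\eta$-derivatives, to the block matrix $\operatorname{diag}(G,GI-\nabla^2\Psi)$. The lower block is divergence free. Together with \eqref{d1}, this gives both limits.

The Fourier transform of $V$ is $\e^{-|\xi|^2}(F_1,(\nu\cdot F')\nu)$, where $\nu=\xi^\perp/|\xi|$. This proves the last assertion. It also yields the value of the integral by Plancherel's theorem. Indeed, $(2\pi)^{-2}\int\e^{-2|\xi|^2}\dd\xi=1/(8\pi)$, and the angular means of $(\nu\cdot F')\nu$ and $(\nu\cdot F')^2\nu\otimes\nu$ are $F'/2$ and $(|F'|^2I+2F'\otimes F')/8$.
\end{proof}

For $\mu\in\{r,\rho\}$ we have
\begin{equation}\label{conv}
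\mu^{-b}*\mu^{-a}\le C\mu^{-a}\qquad\text{if }0\le a\le b\text{ and }\mu^{-b}\in L^1(\R^3).
\end{equation}
To see this, note that the larger of $\mu(y)$ and $\mu(x-y)$ is at least $\mu(x)/2$. The integrand is therefore at most $2^a\mu(x)^{-a}(\mu(x-y)^{-b}+\mu(y)^{-b})$. From \eqref{conv} we derive a lemma that turns qualitative decay into a rate.

\begin{lem}\label{lem:absorb}
Let $(\mu,a_*)=(r,4)$ or $(\mu,a_*)=(\rho,3)$, and let $0\le a\le a_*$. Let $K\ge0$ be locally integrable with $K\le C\mu^{-a_*}$ on $B^1$. Let $b\ge0$ be bounded and tend to $0$ at infinity, and assume $b\in L^3(\R^3)$ if $\mu=\rho$. Then there are $C,R>0$ such that, for every $A\ge0$ and every bounded $h\ge0$,
\[
h\le A\mu^{-a}+K*(bh)\quad\text{implies}\quad h\le C\big(A+\|h\|_{L^\infty(B_R)}\big)\mu^{-a}.
\]
\end{lem}

\begin{proof}
Put $S_Rh=K*(1_{B^R}bh)$. If $\mu=r$, then $S_Rr^{-a}\le C\|b\|_{L^\infty(B^R)}r^{-a}$ by \eqref{conv}. If $\mu=\rho$, H\"older's inequality gives
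\[
S_R\rho^{-a}\le C\|b\|_{L^\infty(B^R)}\rho^{-a}+C\|b\|_{L^3(B^R)}\big(\rho^{-9/2}*\rho^{-3a/2}\big)^{2/3},
\]
and \eqref{conv} applies again. We can thus fix $R$ such that $S_R\mu^{-a}\le\frac12\mu^{-a}$ and $S_R1\le\frac12$. Now $h\le A_1\mu^{-a}+S_Rh$ with $A_1=A+C\|h\|_{L^\infty(B_R)}$. Iteration yields $h\le2A_1\mu^{-a}+2^{-j}\|h\|_\infty$ for all $j\in\N$.
\end{proof}

Derivatives of convolutions are handled as follows.

\begin{lem}\label{lem:split}
Let $g\colon\T\times\R^3\to\R^{3\times3}$ have bounded spatial derivatives of all orders, and let $[g]\le C\rho^{-4}$. For $\alpha\in\N_0^3$ and large $|x|$,
\begin{equation}\label{split1}
[\D^\alpha(\nabla\Gamma*g)](x)\le C\rho(x)\sup_{\rho(y)\ge\rho(x)/2}[\D^\alpha g](y)+C\rho(x)^{-3-|\alpha|}\log\rho(x).
\end{equation}
If $g$ is time independent and $|\D^\alpha g|\le C\rho^{-4-|\alpha|}$, then
\begin{equation}\label{split2}
\D^\alpha(\nabla\Gamma_0*g)(x)=\D^\alpha\nabla\Gamma_0(x):\int_{-|x|<y_1<-1}g(y)\dd y+O\big(\rho(x)^{-3-|\alpha|}\big).
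\end{equation}
\end{lem}

\begin{proof}
Fix $x$ and set $L=\rho(x)/10$. Take a smooth $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$, and put
\[
\chi_L(z)=\chi(|z'|/L)\,\chi(z_1^+/L)\,\chi(z_1^-/L^2).
\]
Then $\chi_L=1$ on $\{\rho\le L\}$, $\chi_L=0$ on $\{\rho\ge5L\}$, and $|\D^\beta\chi_L|\le CL^{-|\beta|}$. We decompose
\[
\D^\alpha(\nabla\Gamma*g)=(\chi_L\nabla\Gamma)*\D^\alpha g+N*g,\qquad N=\D^\alpha\big((1-\chi_L)\nabla\Gamma\big).
\]
We have $\|\chi_L\nabla\Gamma\|_1\le CL$, and $\rho(x-z)\ge\rho(x)/2$ for $z$ in the support of $\chi_L$. This gives the first term in \eqref{split1}. Moreover, $\|N(\cdot,z)\|_{L^1(\T)}\le C(L+\rho(z))^{-3-|\alpha|}$. Hence the set $\{\rho(y)\le L\}$ contributes at most $CL^{-3-|\alpha|}\log L$ to $N*g$. By H\"older's inequality, its complement contributes at most $C\int(L+\rho)^{-7-|\alpha|}\le CL^{-3-|\alpha|}$. This proves \eqref{split1}.

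For \eqref{split2} we use the same decomposition with $\Gamma_0$ in place of $\Gamma$. The first term is $O(L^{-3-|\alpha|})$. We divide the integral $N*g(x)$ into the regions
\[
Q_1=\{\rho(y)\le\sqrt{|x|}/10\},\qquad Q_2=\{y_1\ge-2|x|\}\setminus Q_1,\qquad Q_3=\{y_1<-2|x|\}.
\]
For $y\in Q_1$ and $\theta\in[0,1]$ we have $\rho(x-\theta y)\ge9L$ and $|y|\le\rho(y)^2\le|x|/100$. Thus $N=\D^\alpha\nabla\Gamma_0$ on the segment from $x$ to $x-y$, and \eqref{d1} yields
\[
|N(x-y)-\D^\alpha\nabla\Gamma_0(x)|\le CL^{-3-|\alpha|}\Big(\frac{|y'|}L+\frac{|y_1|}{|x|}\Big)\le CL^{-3-|\alpha|}\frac{\rho(y)}{\sqrt{|x|}}.
\]
Since $\int_{Q_1}\rho^{-3}\le C\sqrt{|x|}$, the region $Q_1$ contributes $\D^\alpha\nabla\Gamma_0(x):\int_{Q_1}g+O(L^{-3-|\alpha|})$. Next, $\rho^{-4}$ is integrable over $\{y_1\ge-1\}$, so that
\[
\int_{Q_2}\rho^{-4}\dd y\le C+C|x|\int_{\R^2}\big(\sqrt{|x|}+|y'|\big)^{-4}\dd y'\le C.
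\]
Hence $Q_2$ contributes $O(L^{-3-|\alpha|})$, and $\int_{Q_1}g$ differs from the integral in \eqref{split2} by $O(1)$. On $Q_3$ we have $\rho(x-y)\ge|y_1|/2$ and $\int_{\R^2}\rho(y)^{-4}\dd y'\le C/|y_1|$. This region therefore contributes $O(|x|^{-3-|\alpha|})$.
\end{proof}

\section{Expansions of potentials}\label{sec:exp}

Let $Y$ be a Banach space and $n\in\Z$. We denote by $\EE_n(Y)$ the set of locally bounded functions $\gamma\colon[1,\infty)\to Y$ such that
\begin{equation}\label{En}
\gamma(\tau)=\sum_{k<n}\sum_{l\ge0}\tau^{-k/2}(\log\tau)^l\,y_{kl}+O(\tau^{-n/2+\eps})\qquad\text{for all }\eps>0,
\end{equation}
where $k,l$ are integers and only finitely many $y_{kl}\in Y$ are non-zero. The coefficients are unique, and those with $k<j$ vanish if $\gamma=O(\tau^{-j/2+\eps})$ for some $\eps<1/2$. For $m\in\Z$ let $Y_m$ be the space of continuous functions on $\T\times\R^2$ with finite norm $\sup\br\eta^m|\psi(t,\eta)|$. Let $Z_m$ be the space of continuous functions on $\T\times(S^2\setminus\{-e_1\})$ with finite norm $\sup|\hat x+e_1|^m|\psi(t,\hat x)|$.

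For $n\ge3$ let $X_n$ consist of the functions $g$ on $\T\times\R^3$ whose spatial derivatives are all continuous and satisfy
\begin{equation}\label{Xn}
[\D^\alpha g]\le Cr^{-(3+|\alpha|)/2+\eps}\,\e^{-cs},\qquad(\D^\alpha g)^\sharp\in\EE_{n+|\alpha|}(Y_m)
\end{equation}
for all $\alpha$, $m$ and $\eps>0$, with $C,c$ depending on $\alpha$ and $\eps$. For $n=3$ the second condition follows from the first by \eqref{ssharp}. Each $\partial_j$ maps $X_n$ into $X_{n+1}$. If $g\in X_n$, then all $\eta$-derivatives of $g^\sharp$ belong to $\EE_n(Y_m)$ by \eqref{chain}. Testing in $\eta$ and using the uniqueness of the coefficients, we see that those of $g^\sharp$ are Schwartz functions of $\eta$, uniformly in $t$.

The following is an elementary variant of the singular asymptotics lemma of \textsc{Br\"uning} and \textsc{Seeley} \cite{BS}.

\begin{lem}\label{lem:mellin}
Let $n\ge0$. Let $T(\kappa)\colon Y\to Z$, $\kappa>0$, be linear operators between Banach spaces, strongly continuous for $\kappa\ne1$, such that
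\[
\|T(\kappa)\|\le\frac C{1+\kappa},\qquad T(\kappa)=\sum_{j=0}^n\kappa^{j/2}T_j+O(\kappa^{(n+1)/2})\quad\text{as }\kappa\to0,
\]
with bounded operators $T_j$. If $\gamma\in\EE_{n+2}(Y)$ is continuous and $\gamma(\sigma)=O(\sigma^{-1/4})$, then $\tau\mapsto\int_1^\infty T(\sigma/\tau)\gamma(\sigma)\dd\sigma$ belongs to $\EE_n(Z)$.
\end{lem}

\begin{proof}
Write $T(\kappa)=1_{\kappa\le1}\sum_j\kappa^{j/2}T_j+S(\kappa)$, so that $\|S(\kappa)\|\le C\min\{\kappa^{(n+1)/2},\kappa^{-1}\}$. Let $\gamma_*=O(\sigma^{-n/2-1+\eps})$ be the remainder of $\gamma$ in \eqref{En}.

The $j$-th summand contributes $\tau^{-j/2}T_j\int_1^\tau\sigma^{j/2}\gamma(\sigma)\dd\sigma$. The explicit terms of $\gamma$ integrate to terms of the same form. The integral $\int_1^\tau\sigma^{j/2}\gamma_*\dd\sigma$ is a constant plus $O(\tau^{(j-n)/2+\eps})$. Hence this contribution belongs to $\EE_n(Z)$.

The substitution $\sigma=\tau\kappa$ gives $\int_1^\infty S(\sigma/\tau)\gamma_*(\sigma)\dd\sigma=O(\tau^{-n/2+\eps})$. An explicit term of $\gamma$ has $1\le k\le n+1$, and
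\[
\int_1^\infty S(\sigma/\tau)\frac{(\log\sigma)^l}{\sigma^{k/2}}\,y_{kl}\dd\sigma
=\tau^{1-k/2}\int_0^\infty S(\kappa)\frac{(\log\tau+\log\kappa)^l}{\kappa^{k/2}}\,y_{kl}\dd\kappa+O(\tau^{-(n+1)/2}),
\]
where the error is the integral over $0<\sigma<1$. The last integral converges absolutely and is a polynomial in $\log\tau$.
\end{proof}

We first apply this to the heat equation in the downstream variable.

\begin{lem}\label{lem:heat}
Let $n\ge3$. If $h\in X_3$ is time independent and $(\partial_1+\Delta')h\in X_{n+2}$, then $h\in X_n$.
\end{lem}

\begin{proof}
Since $\D^\alpha h$ satisfies the hypotheses with $n+|\alpha|$ in place of $n$, it suffices to show $h^\sharp\in\EE_n(Y_m)$ for $m\ge0$. After multiplication by a cut-off function of $x_1$, we may assume $h=0$ for $x_1\ge-1$. Put $g=-(\partial_1+\Delta')h$. Duhamel's formula with time $\tau=-x_1$ reads
\[
h^\sharp(\tau)=\frac1\tau\int_1^\infty T(\sigma/\tau)\,\sigma g^\sharp(\sigma)\dd\sigma,\qquad
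T(\kappa)\psi(\eta)=\int_{\R^2}\frac1{1-\kappa}\,G\Big(\frac{\eta-\sqrt\kappa\,\zeta}{\sqrt{1-\kappa}}\Big)\psi(\zeta)\dd\zeta
\]
for $\kappa<1$, with $T(\kappa)=0$ for $\kappa\ge1$. We regard $T(\kappa)$ as an operator from $Y_{m+n+3}$ to $Y_m$. The inequality $\br\eta\le\br{\eta-\sqrt\kappa\zeta}\br\zeta$ shows that it is bounded uniformly for $\kappa\in[\frac14,1)$. For $\kappa\le\frac14$, the $j$-th derivative of the kernel with respect to $\sqrt\kappa$ is bounded by $C\br\zeta^{j+m}\br\eta^{-m}$. So $T$ has a Taylor expansion in $\sqrt\kappa$ with remainder $O(\kappa^{(n-1)/2})$. Since $\sigma g^\sharp\in\EE_n(Y_{m+n+3})$, Lemma \ref{lem:mellin} shows that the integral belongs to $\EE_{n-2}(Y_m)$.
\end{proof}

The Newton potential has an expansion both in the wake and outside it.

\begin{lem}\label{lem:newton}
Let $n\ge2$ and $g\in X_{n+2}$. Then $(E*g)^\sharp\in\EE_n(Y_{-n-1})$, and the function $R\mapsto\big((t,\hat x)\mapsto(E*g)(t,R\hat x)\big)$ belongs to $\EE_n(Z_n)$.
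\end{lem}

\begin{proof}
By \eqref{Xn}, $(1+s)^n[g]\in L^{7/5}\cap L^\infty$, so the Newton potential of this function is bounded. We shall use the inequality
\begin{equation}\label{taylor}
\Big|E(a-z)-\sum_{|\beta|<n}\frac{(-z)^\beta}{\beta!}\D^\beta E(a)\Big|\le C\,\frac{|z|^n}{|a|^n}\,E(a-z).
\end{equation}
For $|z|\le|a|/2$ this is Taylor's theorem. Otherwise $|a-z|\le3|z|$, and each term on the left obeys the bound separately.

On $\{y_1>-1\}$ the function $g$ decays exponentially. By \eqref{taylor}, this region contributes $\sum_{|\beta|<n}c_\beta(t)\D^\beta E(x)+O(|x|^{-n})$. This has both asserted expansions, the first by Taylor's theorem applied to $(\D^\beta E)^\sharp=\tau^{-1-|\beta|}(\D^\beta E)(-1,\eta/\sqrt\tau)$. In the remaining region we write $y=(-\sigma,\sqrt\sigma\zeta)$, so that $\mathrm dy=\sigma\dd\sigma\dd\zeta$. Note that $\sigma g^\sharp$ belongs to $\EE_n(Y_m)$ and is $O(\sigma^{-1/4})$ in $Y_m$ for every $m$.

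\emph{The outer expansion.} Let $x=R\hat x$ and $d=|\hat x+e_1|$. Then
\[
|x+\sigma e_1|^2=(R-\sigma)^2+R\sigma d^2\ge d^2(R+\sigma)^2/4.
\]
Apply \eqref{taylor} with $a=x+\sigma e_1$ and $z=(0,\sqrt\sigma\zeta)$. Since $|z|/|a|\le|\zeta|/(d\sqrt R)$ and $|\zeta|\le s(y)+2$, the error contributes $O(d^{-n}R^{-n/2})$. The term with index $\beta=(0,\beta')$ contributes $R^{-1-|\beta|/2}\int_1^\infty T(\sigma/R)\,\sigma g^\sharp(\sigma)\dd\sigma$, where
\[
T(\kappa)\psi=\kappa^{|\beta|/2}(\D^\beta E)(\hat x+\kappa e_1)\int_{\R^2}\frac{(-\zeta)^{\beta'}}{\beta!}\psi(t,\zeta)\dd\zeta.
\]
As $1+|\beta|\le n$, this operator maps $Y_{n+4}$ to $Z_n$ with norm at most $C/(1+\kappa)$. It is smooth in $\sqrt\kappa$ near $0$. Lemma \ref{lem:mellin} gives the claim.

\emph{The inner expansion.} Let $x=(-\tau,\sqrt\tau\eta)$ with $\tau\ge2$, and put $\kappa=\sigma/\tau$ and $J=\lceil n/2\rceil$. Then
\[
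|x-y|=\tau\sqrt{(1-\kappa)^2+\delta^2},\qquad\delta=\tau^{-1/2}|\eta-\sqrt\kappa\,\zeta|.
\]
We split the integral with a function $\chi(\kappa)$, where $\chi\in C_0^\infty((\frac12,2))$ equals $1$ near $1$.

In the part with the factor $1-\chi$ we use $(1+a)^{-1/2}=\sum_{j<J}c_ja^j+O(a^J)$, which holds for all $a\ge0$, with $a=\delta^2/(1-\kappa)^2$. The error contributes at most
\[
C\tau^{-1-J}\br\eta^{2J}\int_1^\infty\frac{\sigma^{-1/4}}{1+\sigma/\tau}\dd\sigma\le C\tau^{-n/2}\br\eta^{n+1}.
\]
The $j$-th term is a multiple of $\tau^{-1-j}\int_1^\infty T(\sigma/\tau)\,\sigma g^\sharp(\sigma)\dd\sigma$, where now
\[
T(\kappa)\psi=\frac{1-\chi(\kappa)}{|1-\kappa|^{1+2j}}\int_{\R^2}|\eta-\sqrt\kappa\,\zeta|^{2j}\psi(t,\zeta)\dd\zeta.
\]
Lemma \ref{lem:mellin} applies to $T(\kappa)\colon Y_{n+4}\to Y_{-n-1}$, so these terms belong to $\EE_n(Y_{-n-1})$.

With $z=\sqrt\kappa\zeta$, the part with the factor $\chi$ equals
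\[
\frac\tau{4\pi}\int_{\R^2}\int_{1/2}^2\frac{\chi(\kappa)\,g^\sharp(\tau\kappa)(t,z/\sqrt\kappa)}{\sqrt{(1-\kappa)^2+\delta^2}}\dd\kappa\dd z,\qquad\delta=\frac{|\eta-z|}{\sqrt\tau}.
\]
We insert the expansion of $g^\sharp\in\EE_{n+2}(Y_3)$. Since $\int_{1/2}^2((1-\kappa)^2+\delta^2)^{-1/2}\dd\kappa\le C(1+\log^+(1/\delta))$, its remainder contributes $O(\tau^{-n/2+\eps}\log\tau)$, uniformly in $\eta$. Its explicit terms give finitely many expressions $\tau^{1-k/2}(\log\tau)^lI$ with $k\ge3$ and
\[
I=\int_{\R^2}\int_\R\frac{h(t,\kappa,z)}{\sqrt{(1-\kappa)^2+\delta^2}}\dd\kappa\dd z
=\frac1\pi\int_{\R^2}\int_\R\hat h(t,\xi,z)\,\e^{i\xi}\,\mathrm K_0(\delta|\xi|)\dd\xi\dd z.
\]
Here $h$ is a Schwartz function of $(\kappa,z)$, uniformly in $t$, $\hat h$ is its Fourier transform in $\kappa$, and $\mathrm K_0$ is the modified Bessel function. Its series at $0$ and its decay at infinity give
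\[
\mathrm K_0(a)=\sum_{j<J}a^{2j}(a_j+b_j\log a)+O(a^{2J-1})\qquad\text{for all }a>0.
\]
Hence $I=\sum_{j<J}\tau^{-j}(\psi_j+\tilde\psi_j\log\tau)+O(\tau^{1/2-J})$ in $Y_{-n-1}$, with $\psi_j,\tilde\psi_j\in Y_{-n-1}$. As $1-k/2\le-1/2$, the proof is complete.
\end{proof}

\section{Main results}\label{sec:main}

Throughout this section, $f\in L^2(\T\times\R^3)^3$ has compact support. The weak solutions below are those of \cite[Definition 4.1]{E21}.

\begin{defn}
A solenoidal field $u\in L^2(\T;L^6(\R^3))^3$ is a \emph{weak solution} to \eqref{NS} if $\nabla u\in L^2(\T\times\R^3)$, $\PP_\perp u\in L^\infty(\T;L^2(\R^3))$, and the momentum equation holds when tested with solenoidal fields in $C_0^\infty(\T\times\R^3)^3$. Its pressure is
\begin{equation}\label{pressure}
p=\mathcal R_j\mathcal R_k(u_ju_k)-\partial_jE*f_j,
\end{equation}
where $\mathcal R_j$ are the Riesz transforms. We call $u$ \emph{suitable at infinity} if there is $R>0$ such that
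\begin{equation}\label{LEI}
2\int|\nabla u|^2\phi\le\int|u|^2(\partial_t\phi+\Delta\phi-\partial_1\phi)+(|u|^2+2p)\,u\cdot\nabla\phi+2f\cdot u\,\phi
\end{equation}
for all non-negative $\phi\in C_0^\infty(\T\times B^R)$, the integrals being taken over $\T\times\R^3$.
\end{defn}

\begin{rem}\label{rem:class}
We always write $v=\PP u$, $w=\PP_\perp u$ and $\omega=\curl u$. Then $v\in L^6(\R^3)$ and $w\in L^q(\T\times\R^3)$ for $2\le q\le10/3$. Hence $v\otimes v\in L^3$ and $u\otimes u-v\otimes v\in L^{3/2}$, so \eqref{pressure} defines $p\in L^3+L^{3/2}+L^2$. The pair $(u,p)$ satisfies the momentum equation in the sense of distributions. Indeed, after testing in time, the defect is curl free, solenoidal and contained in a sum of spaces $W^{-2,q}(\R^3)$ with $1<q<\infty$, so it vanishes.

The solutions treated in \cite[Theorem 4.3]{E21} are smooth by \cite[Lemma 5.1]{GK}. They satisfy \eqref{LEI} with equality and are thus covered by what follows. We do not know whether every weak solution is suitable at infinity.
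\end{rem}

This class contains a solution for every force.

\begin{thm}\label{thm:exist}
There exists a weak solution to \eqref{NS} that is suitable at infinity.
\end{thm}

Our main theorem describes the far field of any such solution to all orders.

\begin{thm}\label{thm:main}
Let $u$ be a weak solution to \eqref{NS} that is suitable at infinity. Then all spatial derivatives of $u$ are continuous on $\T\times B^{R_0}$ for some $R_0>1$. There are continuous functions $U_{kl}$, $\Omega_{kl}$ on $\T\times\R^2$ and $W_{kl}$ on $\T\times(S^2\setminus\{-e_1\})$, only finitely many of which are non-zero for each $k$, with the following property. For all integers $n\ge3$, $m\ge0$ and all $\eps>0$ there is $C>0$ such that
\begin{align}
\Big|u(t,-\tau,\sqrt\tau\eta)-\sum_{k=2}^{n-1}\sum_{l\ge0}\frac{(\log\tau)^l}{\tau^{k/2}}U_{kl}(t,\eta)\Big|&\le C\tau^{-n/2+\eps}\br\eta^{n+1},\label{inner}\\
\Big|\omega(t,-\tau,\sqrt\tau\eta)-\sum_{k=3}^{n-1}\sum_{l\ge0}\frac{(\log\tau)^l}{\tau^{k/2}}\Omega_{kl}(t,\eta)\Big|&\le C\tau^{-n/2+\eps}\br\eta^{-m}\label{innervort}
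\end{align}
for $t\in\T$, $\tau\ge3R_0$ and $\eta\in\R^2$, and
\begin{equation}\label{outer}
\Big|u(t,x)-\sum_{k=4}^{n-1}\sum_{l\ge0}\frac{(\log|x|)^l}{|x|^{k/2}}W_{kl}\Big(t,\frac x{|x|}\Big)\Big|\le C|x|^\eps s(x)^{-n/2}
\end{equation}
for $t\in\T$, $|x|\ge3R_0$ and $s(x)>0$. The coefficients are smooth in the spatial variable, and the $\Omega_{kl}$ are Schwartz functions of $\eta$. All $\D^\alpha u$ and $\D^\alpha\omega$ have expansions of the same kind, obtained by termwise differentiation.
\end{thm}

\begin{rem}
If $s(x)\le|x|^{1/2}$ and $|x|$ is large, then $\tau\ge|x|/2$ and $\br\eta\le C|x|^{1/4}$. Using \eqref{inner} in this region and \eqref{outer} in its complement, we obtain $u$ up to $O(|x|^{-(n-1)/4+\eps})$, uniformly in time and direction.
\end{rem}

The next theorem concerns the remainders in \eqref{remainders}. Recall that $\Lambda$ is defined in \eqref{M} and depends only on the mean force $F$.

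\begin{thm}\label{thm:sharp}
Let $u$ be as in Theorem \ref{thm:main}, and let $\alpha\in\N_0^3$. There are $C,c>0$ such that, for all $t\in\T$ and large $|x|$,
\begin{align}
|\D^\alpha\RR_0(x)+\log|x|\,\D^\alpha\Lambda(x)|&\le C\big[|x|(1+s(x))\big]^{-(3+|\alpha|)/2},\label{sharp0}\\
|\RR_\perp(t,x)|+|x|\,|\nabla\RR_\perp(t,x)|&\le C|x|^{-4},\label{sharpp}\\
|\D^\alpha\PP_\perp\omega(t,x)|&\le C|x|^{-5-|\alpha|/2}\,\e^{-cs(x)}.\label{sharpv}
\end{align}
Moreover, with $\Omega=(0,\nabla G)\times F$,
\begin{equation}\label{limit}
\lim_{\tau\to\infty}\tau^5\,\PP_\perp\omega(t,-\tau,\sqrt\tau\eta)=\frac1{4\pi}\big(\partial_t^{-2}F_\perp'(t)\cdot\nabla_\eta\big)\Omega(\eta).
\end{equation}
\end{thm}

Formula \eqref{limit} says that, to leading order, the steady wake is displaced sideways by the oscillating potential flow. For steady flow, logarithmic terms of the order appearing in \eqref{sharp0} go back to \cite{Ch,BV}. The estimates are optimal in the following sense.

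\begin{cor}\label{cor:opt}
Let $u$ be as in Theorem \ref{thm:main}.
\begin{enumerate}[i.]
\item If $F\ne0$, then $R^{3+j}|\nabla^j\RR_0(R\hat x)|/\log R$ has a positive limit as $R\to\infty$, for $j=0,1$ and almost every $\hat x\in S^2$.
\item $\RR_0=O(|x|^{-3/2})$ holds if and only if $F'=0$.
\item If $F\ne0$ and $F_\perp'\not\equiv0$, then neither $[\PP_\perp\omega]$ nor $[\nabla\RR_\perp]$ is $o(|x|^{-5})$.
\end{enumerate}
\end{cor}

\begin{rem}\label{rem:log}
By \eqref{sharp0} we have $|\nabla\RR_0|\le C[|x|(1+s)]^{-2}\log|x|$. In \cite[Theorem 4.3]{E21} this is stated with the factor $\max\{1,\log(|x|/(1+s))\}$ instead of $\log|x|$. That factor is bounded on every ray other than the wake axis, so by Corollary \ref{cor:opt} the stated estimate fails when $F\ne0$. The discrepancy comes from the endpoint $A=2$ of \cite[Lemma 3.5]{E21}, where the integral over $|y|<|x|/2$ produces a factor $\log|x|$.
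\end{rem}

We prepare the proofs by three auxiliary results, in which $u$ is as in Theorem \ref{thm:main}. The first is a standard use of the theory of \textsc{Caffarelli}, \textsc{Kohn} and \textsc{Nirenberg} \cite{CKN}.

\begin{lem}\label{lem:reg}
There is $R_0>1$ such that $f=0$ on $\T\times B^{R_0}$ and every $\D^\alpha u$ is bounded and continuous there. Moreover, $[u](x)\to0$ as $|x|\to\infty$.
\end{lem}

\begin{proof}
We use the following form of the regularity criterion \cite[Lemma 2.2]{ESS}. There are absolute constants $\eps_0$ and $C_j$ such that, if $(U,P)$ is a suitable weak solution to the unforced Navier--Stokes equations in $(-1,0)\times B_1$ with $\int(|U|^3+|P|^{3/2})<\eps_0$, then each $\nabla^jU$ is continuous and bounded by $C_j$ on $[-\frac14,0]\times\overline{B_{1/2}}$.

By Remark \ref{rem:class},
\[
\int_\T\int_{|y-x|<2}\big(|u|^2+|u|^3+|p|^{3/2}\big)\dd y\dd t\to0\qquad\text{as }|x|\to\infty.
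\]
Periodizing test functions, we see that \eqref{LEI} holds on $\R\times B^R$. For large $|x|$ and any $t_0$, the criterion thus applies to $U(t,y)=u(t_0+t,x+y-te_1)$, which solves the equations without drift. This proves the first claim. The local energy inequality and the above limit also give $\sup_t\int_{|y-x|<1}|u(t,y)|^2\dd y\to0$. Since $\nabla u$ is bounded near infinity, $[u](x)\to0$ follows.
\end{proof}

The integrability of $v$ is improved by a perturbation argument due to \textsc{Galdi} \cite[Lemma X.6.1]{Ga}; see also \cite{E23}.

\begin{lem}\label{lem:rep}
We have $v\in L^3(\R^3)$ and
\[
v=\Gamma_0*\PP f-\nabla\Gamma_0*\PP(u\otimes u),\qquad w=\Gamma_\perp*f-\nabla\Gamma_\perp*(u\otimes u-v\otimes v).
\]
\end{lem}

\begin{proof}
The velocity of a tempered solution to the homogeneous time-periodic Oseen system is a time-independent polynomial \cite[Lemma 4.7]{E21}. Since $f$ and $u\otimes u-v\otimes v$ belong to $L^{3/2}$, Theorem \ref{thm:kernel} and Young's inequality give the formula for $w$. In the same way, $\PP(u\cdot\nabla u)\in L^{3/2}$ and $\Gamma_0\in L^{2,\infty}$ give $v=\Gamma_0*\PP(f-u\cdot\nabla u)$ in $L^6$. We write this as
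\[
v+Sv=\Gamma_0*\big(\PP f-\PP(w\cdot\nabla w)-1_{B_R}v\cdot\nabla v\big),\qquad Sh=\Gamma_0*(1_{B^R}\,h\cdot\nabla v).
\]
The expression in the large parentheses belongs to $L^1\cap L^{3/2}$, so the right-hand side belongs to $L^3\cap L^6$. By the weak Young inequality, $S$ has norm at most $C\|\nabla v\|_{L^2(B^R)}$ on both $L^3$ and $L^6$. For large $R$ the Neumann series converges in both spaces, whence $v\in L^3$. Now $\PP(u\otimes u)\in L^{3/2}$, and an integration by parts completes the proof.
\end{proof}

Fix $\vartheta\in C^\infty(\R^3)$ with $\vartheta=0$ on $B_{3R_0/2}$ and $\vartheta=1$ on $B^{2R_0}$. A tilde denotes multiplication by $\vartheta$. The functions $f$ and $(1-\vartheta^2)u\otimes u$ belong to $L^{3/2}$ and have compact support. Hence Lemma \ref{lem:rep}, Theorem \ref{thm:kernel} with $q=3$, and the mean value theorem yield, for large $|x|$,
\begin{align}
\RR_0&=-\nabla\Gamma_0*\PP(\tu\otimes\tu)+z_0,&|\D^\alpha z_0|&\le C\rho^{-3-|\alpha|},\label{rep0}\\
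\RR_\perp&=-\nabla\Gamma_\perp*(\tu\otimes\tu-\tilde v\otimes\tilde v)+z_\perp,&[\D^\alpha z_\perp]&\le Cr^{-4-|\alpha|},\label{repp}\\
u&=-\nabla\Gamma*(\tu\otimes\tu)+z,&[\D^\alpha z]&\le C\rho^{-2-|\alpha|}.\label{repu}
\end{align}
Moreover, on $\T\times\R^3$ we have
\begin{equation}\label{vorteq}
(\partial_t-\Delta-\partial_1)\tom=h_1-\curl(\tom\times\tu),\qquad-\Delta\tu=h_2+\curl\tom,
\end{equation}
where $h_1$ and $h_2$ have compact support and continuous spatial derivatives of all orders. In particular, they belong to every $X_n$.

\begin{prop}\label{prop:decay}
We have $[\tilde w]\le Cr^{-3}$, $[\D^\alpha\tu]\le C\rho^{-2-|\alpha|}$ for all $\alpha$, and $\tom\in X_3$.
\end{prop}

\begin{proof}
By \eqref{remainders}, \eqref{repp} and the boundedness of $\tilde w$,
\[
[\tilde w]\le Cr^{-3}+K*([\tu][\tilde w]),\qquad K(x)=C\|\nabla\Gamma_\perp(\cdot,x)\|_{L^1(\T)}.
\]
Lemma \ref{lem:absorb} with $\mu=r$ gives $[\tilde w]\le Cr^{-3}$. With Lemma \ref{lem:rep} it follows that $[\tu]\in L^3$. By \eqref{repu} we have $[\tu]\le C\rho^{-2}+K*[\tu]^2$, where now $K(x)=C\|\nabla\Gamma(\cdot,x)\|_{L^1(\T)}$. Lemma \ref{lem:absorb} with $\mu=\rho$ gives $[\tu]\le C\rho^{-2}$.

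Let $n\ge1$, and assume the asserted estimate for $|\alpha|<n$. Suppose that $[\nabla^n\tu]\le C\rho^{-j}$, which is true for $j=0$. Then $[\nabla^n(\tu\otimes\tu)]\le C(\rho^{-4-n}+\rho^{-2-j})$, and \eqref{repu} and \eqref{split1} yield $[\nabla^n\tu]\le C(\rho^{-2-n}+\rho^{-1-j})$. After $n+2$ such steps we reach $[\nabla^n\tu]\le C\rho^{-2-n}$.

For the vorticity, let $H_\sigma(x)=(4\pi\sigma)^{-3/2}\exp(-|x+\sigma e_1|^2/(4\sigma))$. Since $[\tom]\in L^2$, we may send the initial time to $-\infty$ in Duhamel's formula for \eqref{vorteq}. This gives
\[
\tom(t)=\int_0^\infty H_\sigma*\big(h_1-\curl(\tom\times\tu)\big)(t-\sigma)\dd\sigma.
\]
From $|x+\sigma e_1|^2=(|x|-\sigma)^2+2\sigma s(x)$ we obtain $\int_0^\infty H_\sigma\dd\sigma=E\,\e^{-s/2}$ and
\[
\int_0^\infty|\nabla H_\sigma|\dd\sigma\le C\e^{-s/4}\int_0^\infty\sigma^{-2}\e^{-(|x|-\sigma)^2/(8\sigma)}\dd\sigma\le C\e^{-s/4}\big(|x|^{-2}+|x|^{-3/2}\big).
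\]
For $j\in\N$ the function $\min\{s,j\}$ is subadditive. Hence the bounded function $h=\e^{\min\{s,j\}/8}[\tom]$ satisfies
\[
h\le C+K*([\tu]h),\qquad K=C\e^{-s/8}\big(|x|^{-2}+|x|^{-3/2}\big),
\]
with constants independent of $j$. We apply Lemma \ref{lem:absorb} with $\mu=\rho$ and $a=0$ and let $j\to\infty$, which gives $[\tom]\le C\e^{-s/8}$. All derivatives of $\tom$ are bounded, so interpolation on unit balls yields $[\D^\alpha\tom]\le C\e^{-s/16}$. A weighted geometric mean of this bound and $[\D^\alpha\tom]\le Cr^{-(3+|\alpha|)/2}$ proves $\tom\in X_3$.
\end{proof}

We now turn to the proofs of the theorems.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show by induction that $\tom\in X_n$ for all $n\ge3$. Proposition \ref{prop:decay} is the case $n=3$. Assume $\tom\in X_n$. Then $g=-\Delta\tu\in X_{n+1}$ by \eqref{vorteq}, and $\D^\alpha\tu=E*\D^\alpha g$ by Liouville's theorem. Lemma \ref{lem:newton} and Proposition \ref{prop:decay} give
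\[
(\D^\alpha\tu)^\sharp\in\EE_{n-1+|\alpha|}(Y_{-n-|\alpha|}),\qquad\|(\D^\alpha\tu)^\sharp\|_{Y_0}\le C\tau^{-(2+|\alpha|)/2}.
\]
On the other hand, for every $m$,
\[
(\D^\beta\tom)^\sharp\in\EE_{n+|\beta|}(Y_m),\qquad\|(\D^\beta\tom)^\sharp\|_{Y_m}\le C\tau^{-(3+|\beta|)/2+\eps}.
\]
The product of these two functions therefore belongs to $\EE_{n+2+|\alpha|+|\beta|}(Y_m)$ for every $m$. By Leibniz's rule, $\tom\times\tu\in X_{n+2}$, so that
\[
N\coloneqq h_1-\curl(\tom\times\tu)\in X_{n+3}.
\]
The purely periodic part of \eqref{vorteq} now gives
\[
\PP_\perp\tom=\partial_t^{-1}\PP_\perp(\Delta\tom+\partial_1\tom+N)\in X_{n+1}.
\]
Its time mean gives $\partial_1\PP\tom=-\Delta\PP\tom-\PP N\in X_{n+2}$. Consequently $\partial_1^2\PP\tom\in X_{n+3}$ and
\[
(\partial_1+\Delta')\PP\tom=-\partial_1^2\PP\tom-\PP N\in X_{n+3}.
\]
Lemma \ref{lem:heat} yields $\PP\tom\in X_{n+1}$, which completes the induction.

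This proves \eqref{innervort}. Since now $\D^\alpha g\in X_{n+2}$ for all $n$ and $\alpha$, Lemma \ref{lem:newton} gives \eqref{inner} and \eqref{outer} for $u$ and all its derivatives. For \eqref{outer} note that $|x|\,|\hat x+e_1|^2=2s(x)$ if $\hat x=x/|x|$. The lower limits of summation follow from $[\tu]\le C\rho^{-2}$.

Finally, by \eqref{chain} the derivatives of $u^\sharp$ with respect to $\eta$ and $\tau$ have expansions of all orders. Testing in $\eta$, or integrating in $\tau$ from infinity, and comparing coefficients shows that these are the termwise derivatives. The same argument in polar coordinates applies to \eqref{outer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\emph{The steady-state part.} Let $g=\PP(\tu\otimes\tu)$. By \eqref{rep0}, \eqref{split2} and Proposition \ref{prop:decay},
\begin{equation}\label{R0}
\D^\alpha\RR_0(x)=-\D^\alpha\nabla\Gamma_0(x):\int_1^{|x|}\int_{\R^2}\tau g^\sharp\dd\eta\dd\tau+O(\rho^{-3-|\alpha|}).
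\end{equation}
The integral is $O(\log|x|)$, and $[\tilde w]\le Cr^{-3}$. Lemma \ref{lem:profile} thus shows $\tau u^\sharp\to V$, so the terms with $k=2$ in \eqref{inner} reduce to $\tau^{-1}V$. For $n=3$ we obtain $|\tau\tu^\sharp-V|\le C\tau^{-1/4}\br\eta^4$. We also have $|\tau\tu^\sharp|+|V|\le C\br\eta^{-2}$ by \eqref{ssharp}. Hence
\[
|\tau^2g^\sharp-V\otimes V|\le C\min\{\br\eta^{-4},\tau^{-1/4}\br\eta^2\}\le C\tau^{-1/24}\br\eta^{-3}.
\]
By Lemma \ref{lem:profile}, the integral in \eqref{R0} equals $M\log|x|+O(1)$. This proves \eqref{sharp0}.

\emph{The leading term of $w$.} We have $[\tu\otimes\tu-\tilde v\otimes\tilde v]\le Cr^{-4}$, so \eqref{repp} and \eqref{conv} give $[\RR_\perp]\le Cr^{-4}$ for large $|x|$. For $x\ne0$ the field $W=\Gamma_\perp*_\T F_\perp$ satisfies
\begin{equation}\label{dipole}
W=W_0+\partial_t^{-1}(\Delta+\partial_1)W,\qquad W_0\coloneqq\nabla^2E\;\partial_t^{-1}F_\perp.
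\end{equation}
Therefore, for large $|x|$,
\begin{equation}\label{dipole2}
[\D^\alpha(W-W_0)]\le Cr^{-4-|\alpha|},\qquad[w-W_0]\le Cr^{-4}.
\end{equation}
In particular, $\tau^3w^\sharp\to A(t)\coloneqq\frac1{4\pi}\partial_t^{-1}(2F_{\perp,1},-F_\perp')$, which does not depend on $\eta$.

\emph{The vorticity.} We say that a function has order $j$ if its inner expansion contains only terms with $k\ge j$. By \eqref{chain}, $\nabla'$ raises the order by one and $\partial_1$ raises it by two. The field $u$ has order $2$. The field $\omega_0=\PP\omega$ has order $3$, with leading term $\tau^{-3/2}(0,\nabla_\eta)\times V=\tau^{-3/2}\Omega$. The field $w$ has order $6$. Since its leading coefficient $A$ is independent of $\eta$, its gradient has order $8$. For large $|x|$, $\omega_\perp=\PP_\perp\omega$ satisfies
\[
\partial_t\omega_\perp+w\cdot\nabla\omega_0=\omega_0\cdot\nabla w+(\Delta+\partial_1)\omega_\perp-\PP_\perp(u\cdot\nabla\omega_\perp-\omega_\perp\cdot\nabla u).
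\]
Here $w\cdot\nabla\omega_0$ equals $\tau^{-5}(A'\cdot\nabla_\eta)\Omega$ plus terms of order $11$. If $\omega_\perp$ has order $j$, the right-hand side has order $\min\{11,j+2\}$. Applying $\partial_t^{-1}$, we see that $\omega_\perp$ then has order $\min\{10,j+2\}$. By iteration it has order $10$, and it equals $-\tau^{-5}(\partial_t^{-1}A'\cdot\nabla_\eta)\Omega$ plus terms of order $11$. This proves \eqref{limit}.

Where $s\ge|x|/2$, estimate \eqref{sharpv} follows from $\tom\in X_3$. Where $s\le|x|/2$, we have $\tau\ge|x|/2$. There $\D^\alpha$ of the leading term is $O(\tau^{-5-|\alpha|/2}\e^{-|\eta|^2/8})$, so it obeys \eqref{sharpv} by \eqref{ssharp}. Its difference from $\D^\alpha\omega_\perp$ is both $O(\tau^{-21/4-|\alpha|/2})$, by Theorem \ref{thm:main}, and $O(\e^{-cs})$. A weighted geometric mean gives \eqref{sharpv}.

\emph{The gradient of $\RR_\perp$.} Now let $g=-\Delta\tilde w$. Then $\nabla\tilde w=\nabla E*g$, and $[g]\le Cr^{-11/2}\e^{-cs}$ by \eqref{sharpv}. Since $\int_{|y|=R}\e^{-cs}\dd S\le CR$, we have
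\[
\int_{B^R}|y|^j[g]\dd y\le CR^{j-7/2}\qquad(0\le j\le3,\ R\ge1).
\]
On $\{|y|<|x|/2\}$ we expand $\nabla E(x-y)$ to second order in $y$, with error $O(|y|^3|x|^{-5})$, and then extend the moment integrals to $\R^3$. This region thus contributes $\nabla h+O(|x|^{-5})$, where $h=\sum_{|\beta|\le2}c_\beta(t)\D^\beta E$ with bounded vectors $c_\beta$. The region $\{|y|>2|x|\}$ contributes $O(|x|^{-11/2})$. In the remaining shell we have $s(y)\ge|y'|^2/(4|x|)$. Integrating $|x-y|^{-2}$ in $y_1$ first, we bound its contribution by
\[
C|x|^{-11/2}\int_{\R^2}\frac{\e^{-c|y'|^2/|x|}}{|x'-y'|}\dd y'\le C|x|^{-5}.
\]
Hence $\nabla(w-h)=O(|x|^{-5})$, and integration along rays gives $w-h=O(|x|^{-4})$. By \eqref{dipole2}, also $h-W_0=O(|x|^{-4})$. This difference is a sum of homogeneous functions of degrees $-1$, $-2$ and $-3$, so it vanishes. Another use of \eqref{dipole2} yields $\nabla\RR_\perp=\nabla(w-W)=O(|x|^{-5})$.
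\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:opt}]
On every ray other than the negative $x_1$-axis, $\Gamma_0+\frac1{4\pi}\nabla^2\log s$ decays exponentially, together with its derivatives. Up to such terms, $\Lambda$ thus equals $\Lambda^\infty=-\frac1{4\pi}\nabla(M:\nabla^2\log s)$, which is homogeneous of degree $-3$. Since $\partial_1\log s=1/|x|$,
\[
\Lambda^\infty_1=-\frac{3\,x\cdot Mx-|x|^2\operatorname{tr}M}{4\pi|x|^5}.
\]
If $F\ne0$, then $M$ is not a multiple of the identity. So $\Lambda^\infty$ and $x\cdot\nabla\Lambda^\infty=-3\Lambda^\infty$ are non-zero almost everywhere, and \eqref{sharp0} gives i.

If $F'=0$, then $\Lambda=M_{11}\partial_1\Gamma_0e_1=O(|x|^{-2})$ by \eqref{d1}. If $F'\ne0$, then $\tau^{3/2}\Lambda^\sharp$ has a non-zero limit for some $\eta$ by Lemma \ref{lem:profile}. With \eqref{sharp0} this gives ii.

Under the assumptions of iii, the limit in \eqref{limit} is not identically zero. Taking the curl of \eqref{dipole} and iterating, we find $\curl W=O(|x|^{-N})$ for every $N$. Hence \eqref{limit} also holds with $\curl\RR_\perp$ in place of $\PP_\perp\omega$, which gives iii.
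\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
We use a regularization of Leray's type. Let $\mathbb P$ be the Helmholtz projection and $j_\eps$ a standard even mollifier on $\T\times\R^3$. Put $J_\eps u=\mathbb P\big(j_\eps*(1_{B_{1/\eps}}u)\big)$. These operators commute with $\PP$, and they are bounded uniformly in $\eps$ on $L^2(\T;L^6)$ and on $L^q(\T\times\R^3)$ for $1<q<\infty$. Each is compact from $L^2(\T\times\R^3)$ to $W^{3,2}(\T\times\R^3)\subset L^\infty$.

For a solenoidal $b\in L^\infty(\T\times\R^3)^3$, the linear problem
\begin{equation}\label{approx}
\partial_tu-\Delta u-\partial_1u+\eps u+\mathbb P(b\cdot\nabla u)=\mathbb Pf
\end{equation}
has a unique solenoidal solution $u\in L^2(\T;W^{2,2})\cap W^{1,2}(\T;L^2)$, because its period map is a contraction in $L^2$. By the energy identity, $\eps\|u\|_2\le\|f\|_2$, and $u\in L^2$ depends continuously on $b\in L^\infty$. Schauder's theorem gives a solution $u_\eps=v_\eps+w_\eps$ with $b=b_\eps\coloneqq J_\eps u_\eps$, where $v_\eps=\PP u_\eps$.

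The following bounds are uniform for small $\eps$. Since $f\in L^2(\T;L^{6/5})$, the energy identity bounds $\nabla u_\eps$ and $\sqrt\eps\,u_\eps$ in $L^2$. So $u_\eps$ and $b_\eps$ are bounded in $L^2(\T;L^6)$, and $b_\eps\cdot\nabla u_\eps$ is bounded in $L^1(\T;L^{3/2})$. By \eqref{approx}, $\partial_tw_\eps$ is bounded in $L^1(\T;W^{-1,2})$. As $\PP w_\eps=0$, the field $w_\eps$ is bounded in $L^\infty(\T;W^{-1,2})$. Together with the gradient bound, this bounds it in $L^2(\T;W^{1,2})$. Testing \eqref{approx} with $w_\eps(t)$ gives, with spatial norms,
\[
\Big|\frac{\mathrm d}{\mathrm dt}\|w_\eps\|_2^2\Big|\le C\big(\|f\|_2+\|\nabla u_\eps\|_2+\eps\|u_\eps\|_2+\|b_\eps\|_6\|\nabla v_\eps\|_2\big)\|w_\eps\|_{W^{1,2}}.
\]
The right-hand side is bounded in $L^1(\T)$. Hence $w_\eps$ is bounded in $L^\infty(\T;L^2)$, and thus in $L^q(\T\times\R^3)$ for $2\le q\le10/3$. As in Remark \ref{rem:class}, $b_\eps\otimes u_\eps$ is bounded in $L^3+L^{3/2}$.

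By the Aubin--Lions--Simon lemma, a subsequence converges to some $u$ strongly in $L^3_{\mathrm{loc}}$ and weakly in $L^2(\T;L^6)$, and $u$ inherits the above bounds. For a test field $\phi$, the adjoints $J_\eps^*\phi$ converge to $\mathbb P\phi$ in $L^2(\T;L^{6/5})$. Hence $b_\eps\rightharpoonup u$ in $L^3_{\mathrm{loc}}$, and $b_\eps\otimes u_\eps\rightharpoonup u\otimes u$ in $L^3+L^{3/2}$. It follows that $u$ is a weak solution, and that the pressures $p_\eps=\mathcal R_j\mathcal R_k(b_{\eps,j}u_{\eps,k})-\partial_jE*f_j$ converge weakly in $L^{3/2}_{\mathrm{loc}}$ to \eqref{pressure}.

Finally, let $\phi\ge0$ be any scalar test function. Testing the equation for $(u_\eps,p_\eps)$ with $2u_\eps\phi$ and dropping $2\eps\int|u_\eps|^2\phi$ gives \eqref{LEI} for $u_\eps$, with flux term $(|u_\eps|^2b_\eps+2p_\eps u_\eps)\cdot\nabla\phi$. The right-hand side converges, and the left-hand side is weakly lower semicontinuous. Thus $u$ satisfies \eqref{LEI}.
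\end{proof}

\end{document}
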